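# Completeness of Propositional Team Logics by Minimal Teams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the strong completeness of Yang and Väänänen's natural deduction systems for propositional team logics. One argument covers $\mathbf{PT}^+$, $\mathbf{CPL}^+$, and the extensions of $\mathbf{CPL}^+$ by new atoms, such as independence and inclusion atoms. If $\Gamma\nvdash\theta$, we add classical formulas to $\Gamma$ for as long as $\theta$ stays underivable, and show that the valuations satisfying the added formulas form a countermodel. The proof needs no normal form theorem, no realizations and no separate compactness theorem.

## 1. Introduction

In classical propositional logic an underivable formula is refuted by Lindenbaum's method: one enlarges the premises as far as possible and reads off a valuation. In *team semantics* [9, 12] a countermodel has to be a set of valuations. Moreover, for every tensor disjunction $\phi\otimes\psi$ among the premises, this set has to split into a part satisfying $\phi$ and a part satisfying $\psi$. A maximal set of formulas does not obviously supply such splittings.

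Yang and Väänänen [14] axiomatized the logic $\mathbf{PT}^+$, which defines every property of teams on finitely many variables. They also axiomatized its fragment $\mathbf{CPL}^+$ and the extensions of that fragment by new atoms (Theorems 5.6, 5.7, 5.16 and 5.19 of [14]). Their proof has three parts.

1. For $\mathbf{PT}^+$, every formula is shown to be provably equivalent to a disjunctive normal form.
2. The other languages cannot express this normal form, so it is simulated by *strong realizations* in a second series of lemmas.
3. Infinite sets of premises are handled by a compactness theorem, proved with König's Lemma.

The closest later work is that of Aloni, Anttila and Yang [1], who axiomatize modal extensions of these logics, again through normal forms and realizations. Normal forms also underlie the completeness proofs in [7, 13]. The systems in [6, 11] have Boolean negation, which is absent here, and the sequent calculi in [2, 4] concern downward closed logics.

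In this paper we replace all three parts by Lindenbaum's method, applied to classical formulas only. The step that we believe to be new is the Minimal Team Lemma (Lemma 4.2). A classical formula bounds a team from above. If we tighten the bound on a formula $\phi$ as far as we can without making the conclusion derivable, then the bound itself is a team satisfying $\phi$. To split a team for $\phi\otimes\psi$, we tighten the bounds on the two sides.

The other ingredients are known. The formulas $\Theta_X$ and $\Theta^*_X$ come from [14]. Lemma 4.1 is implicit there, and its last item is a team version of one half of Kalmár's lemma [10]. Forming a team from the classical part of a theory is familiar from the canonical models of inquisitive logic [5]. Shrinking the teams attached to subformulas also occurs in model-checking algorithms for union closed logics [3, 8].

Section 2 fixes the semantics. Section 3 presents the systems and proves soundness, Section 4 proves completeness, and Section 5 draws some consequences. No result of [14] is assumed.

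## 2. Preliminaries

The propositional variables are $p_i$ for $i\in\mathbb N$. A *valuation* on $N\subseteq\mathbb N$ is a function $s:N\to\{0,1\}$, and a *team* on $N$ is a set of valuations on $N$. We write $X{\restriction}M$ for $\{s{\restriction}M : s\in X\}$.

**Definition 2.1.** *Classical formulas*, denoted by $\alpha,\beta,\eta$, are built from $p_i,\neg p_i,\bot$ with $\wedge$ and $\otimes$. We consider two kinds of extension.

- $\mathbf{PT}^+$ adds the atom $\mathrm{NE}$ and the connective $\vee$.
- A logic $\mathsf L$ adds $\mathrm{NE}$ and any family of *new atoms*. Each new atom $a$ has a finite set $N_a$ of variable indices and a set $P_a$ of teams on $N_a$, with $\emptyset\in P_a$.

A formula is *over* $N$ if the indices of its variables lie in $N$. For such formulas and a team $X$ on $N$:

- $X\models p_i$ iff $s(i)=1$ for all $s\in X$, and $X\models\neg p_i$ iff $s(i)=0$ for all $s\in X$;
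- $X\models\bot$ iff $X=\emptyset$, and $X\models\mathrm{NE}$ iff $X\neq\emptyset$;
- $X\models a$ iff $X{\restriction}N_a\in P_a$;
- $X\models\phi\wedge\psi$ iff $X\models\phi$ and $X\models\psi$;
- $X\models\phi\vee\psi$ iff $X\models\phi$ or $X\models\psi$;
- $X\models\phi\otimes\psi$ iff $X=Y\cup Z$ for some $Y\models\phi$ and $Z\models\psi$.

We write $\Gamma\models\theta$ if every team on $\mathbb N$ that satisfies all of $\Gamma$ satisfies $\theta$.

With no new atoms, $\mathsf L$ is $\mathbf{CPL}^+$. Independence atoms give $\mathbf{PI}^+$, and inclusion atoms give $\mathbf{PInc}^+$.

**Lemma 2.2.**

1. *(Locality)* If $\phi$ is over $M\subseteq N$ and $X$ is a team on $N$, then $X\models\phi$ iff $X{\restriction}M\models\phi$.
2. *(Flatness)* A team satisfies a classical formula iff each of its valuations does in the ordinary sense, with $\otimes$ read as "or".
3. The empty team satisfies every formula without $\mathrm{NE}$.

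*Proof.* Each item is an induction on the formula. For $\otimes$ in (1), a splitting of $X$ restricts to one of $X{\restriction}M$, and a splitting of $X{\restriction}M$ lifts to $X$ by taking preimages. ∎

We abbreviate the unsatisfiable formula $\bot\wedge\mathrm{NE}$ by $\mathbf 0$. From now on $N$ is finite and nonempty. For a valuation $s$ on $N$, let $\pi_s$ be the conjunction of the literals over $N$ that are true under $s$. For a team $X$ on $N$, put
$$\Theta_X=\bigotimes_{s\in X}\pi_s,\qquad \Theta^*_X=\bigotimes_{s\in X}(\pi_s\wedge\mathrm{NE}),$$
where the empty tensor is $\bot$. A valuation on $N$ satisfies the classical formula $\Theta_X$ iff it belongs to $X$. The only team on $N$ satisfying $\pi_s\wedge\mathrm{NE}$ is $\{s\}$, so the only one satisfying $\Theta^*_X$ is $X$.

A *context* $C$ is a formula with one hole $[\,\cdot\,]$, which lies in the scope of $\wedge$ and $\otimes$ only. The hole by itself is a context. We write $C[\phi]$ for the result of filling the hole with $\phi$.

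## 3. Axiomatizations

In the rules below, $/$ separates the premises from the conclusion. A premise $[\phi]\Rightarrow\psi$ is a subderivation of $\psi$ whose assumption $\phi$ is discharged.

**Definition 3.1.** All the systems have the usual rules $\wedge\mathsf I$ and $\wedge\mathsf E$, together with the following.

| Name | Rule |
|---|---|
| $\mathsf{EM}_0$ | the axiom $p_i\otimes\neg p_i$ |
| $\otimes\mathsf I^-$ | $\phi\ /\ \phi\otimes\psi$, if $\mathrm{NE}$ does not occur in $\psi$ |
| $\otimes\mathsf W$ | $\phi\ /\ \phi\otimes\phi$ |
| $\otimes\mathsf E^-$ | $\phi\otimes\psi,\ [\phi]\Rightarrow\alpha,\ [\psi]\Rightarrow\alpha\ /\ \alpha$, for classical $\alpha$ |
| $\otimes\mathsf{Sub}^-$ | $\phi\otimes\psi,\ [\psi]\Rightarrow\chi\ /\ \phi\otimes\chi$ |
| $\mathsf{Com}$ | $\phi\otimes\psi\ /\ \psi\otimes\phi$ |
| $\mathsf{Ass}$ | $\phi\otimes(\psi\otimes\chi)\ /\ (\phi\otimes\psi)\otimes\chi$ |
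| $\bot\mathsf I$ | $p_i\wedge\neg p_i\ /\ \bot$ |
| $\bot\mathsf E$ | $\phi\otimes\bot\ /\ \phi$ |
| ex falso$^+$ | $\mathbf 0\ /\ \phi$ |
| $\mathbf 0\mathsf{Ctr}$ | $\phi\otimes\mathbf 0\ /\ \mathbf 0$ |
| $\mathsf{Dstr}^*$ | $\alpha\wedge(\phi\otimes\psi)\ /\ (\alpha\wedge\phi)\otimes(\alpha\wedge\psi)$, for classical $\alpha$ |

In $\otimes\mathsf E^-$ and $\otimes\mathsf{Sub}^-$, the subderivations have no open assumptions other than the displayed ones.

The system for $\mathbf{PT}^+$ also has the axiom $\bot\vee\mathrm{NE}$, the usual rules $\vee\mathsf I$ and $\vee\mathsf E$, and

- $\mathsf{Dstr}{\otimes}{\vee}$: $\ \phi\otimes(\psi\vee\chi)\ /\ (\phi\otimes\psi)\vee(\phi\otimes\chi)$.

The system for $\mathsf L$ has instead the following rules, where $a$ is a new atom over $N$ and $Y_1,\dots,Y_k$ are all the teams on $N$ that satisfy $a$.

- $\mathsf{SE}_2$: $\ C[\phi],\ \big[C[\phi\wedge\bot]\big]\Rightarrow\theta,\ \big[C[\phi\wedge\mathrm{NE}]\big]\Rightarrow\theta\ /\ \theta$.
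- $a\mathsf I$: $\ \Theta^*_{Y_j}\ /\ a$.
- $\mathsf{SE}_a$: $\ C[a],\ \big[C[\Theta^*_{Y_1}]\big]\Rightarrow\theta,\ \dots,\ \big[C[\Theta^*_{Y_k}]\big]\Rightarrow\theta\ /\ \theta$.

We fix one of these systems and write $\vdash$ for derivability in it. No open assumption of a derivation lies inside a subderivation of $\otimes\mathsf E^-$ or $\otimes\mathsf{Sub}^-$, so derivations can be composed freely.

These are subsystems of the systems of [14], whose derivability relation we denote by $\vdash_{\mathrm{YV}}$. There, the subderivations of $\otimes\mathsf E^-$ and $\otimes\mathsf{Sub}^-$ may have further classical assumptions, and there are three more rules:

- $\mathbf 0\mathsf I$, in all the systems: $\ \Theta^*_X\wedge\Theta^*_Y\ /\ \mathbf 0$ for distinct teams $X,Y$ on $N$;
- $\mathsf{Dstr}\,\mathrm{NE}$, in $\mathbf{PT}^+$: $\ \mathrm{NE}\wedge\bigotimes_{i\in I}\phi_i\ /\ \bigvee_{\emptyset\ne J\subseteq I}\bigotimes_{i\in J}(\mathrm{NE}\wedge\phi_i)$;
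- $\mathsf{SE}_1$, in $\mathsf L$: the rule $\mathsf{SE}_a$ with $\mathrm{NE}$ in place of $a$.

In [14] the rule $\mathsf{Dstr}^*$ is primitive for $\mathsf L$ and derived for $\mathbf{PT}^+$. To derive it, apply $\vee\mathsf E$ to $\alpha\vee\alpha$, which makes $\alpha$ available as a classical assumption, and conjoin $\alpha$ to each side of $\phi\otimes\psi$ by $\otimes\mathsf{Sub}^-$ and $\mathsf{Com}$. Hence $\Gamma\vdash\theta$ implies $\Gamma\vdash_{\mathrm{YV}}\theta$. We prove soundness for $\vdash_{\mathrm{YV}}$ and completeness for $\vdash$, so both results hold for both relations.

**Proposition 3.2.** Let $C$ be a context.

1. If $\phi\vdash\psi$, then $C[\phi]\vdash C[\psi]$.
2. $C[\mathbf 0]\vdash\mathbf 0$.
3. In $\mathbf{PT}^+$, we have $C[\phi\vee\psi]\vdash C[\phi]\vee C[\psi]$, and $\mathsf{SE}_2$ is a derived rule.

*Proof.* We use induction on $C$. To pass through a conjunction, use the rules for $\wedge$, and in (3) also those for $\vee$. To pass through a tensor, use $\otimes\mathsf{Sub}^-$ and $\mathsf{Com}$, together with $\mathbf 0\mathsf{Ctr}$ in (2) and $\mathsf{Dstr}{\otimes}{\vee}$ in (3).

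For the last claim, the axiom $\bot\vee\mathrm{NE}$ gives $\phi\vdash(\phi\wedge\bot)\vee(\phi\wedge\mathrm{NE})$. Hence $C[\phi]\vdash C[\phi\wedge\bot]\vee C[\phi\wedge\mathrm{NE}]$, and $\vee\mathsf E$ yields $\mathsf{SE}_2$. ∎

We use (1) without further mention. Together with $\mathsf{Com}$ and $\mathsf{Ass}$, it lets us reorder and rebracket any iterated tensor. The next proposition is the completeness of classical logic, with its textbook proof.

**Proposition 3.3.** Let $\Delta\cup\{\alpha\}$ be a set of classical formulas. If every valuation satisfying $\Delta$ satisfies $\alpha$, then $\Delta\vdash\alpha$.

*Proof.* Suppose $\Delta\nvdash\alpha$, and extend $\Delta$ to a maximal set $\Delta'$ of classical formulas with $\Delta'\nvdash\alpha$. Then $\Delta'$ contains every classical formula that it derives. So it contains a conjunction iff it contains both conjuncts. It omits $\bot$, because $\bot\vdash\alpha\otimes\bot\vdash\alpha$.

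If $\Delta'$ contains $\beta$ or $\beta'$, it contains $\beta\otimes\beta'$ by $\otimes\mathsf I^-$ and $\mathsf{Com}$. If it contains neither, maximality gives $\eta\in\Delta'$ with $\eta\wedge\beta\vdash\alpha$ and $\eta\wedge\beta'\vdash\alpha$. Then $\eta\wedge(\beta\otimes\beta')\vdash\alpha$ by $\mathsf{Dstr}^*$ and $\otimes\mathsf E^-$, so $\beta\otimes\beta'\notin\Delta'$.

By $\mathsf{EM}_0$ and $\bot\mathsf I$, exactly one of $p_i,\neg p_i$ lies in $\Delta'$. Thus $\Delta'$ is the set of classical formulas true under some valuation, which satisfies $\Delta$ but not $\alpha$. ∎

**Theorem 3.4 (Soundness Theorem).** If $\Gamma\vdash_{\mathrm{YV}}\theta$, then $\Gamma\models\theta$.

*Proof.* The rule $\otimes\mathsf I^-$ is sound by Lemma 2.2(3). The rules $\otimes\mathsf E^-$, $\otimes\mathsf{Sub}^-$ and $\mathsf{Dstr}^*$ are sound because, by flatness, classical formulas pass to subteams and to unions. For $\mathbf 0\mathsf I$ and $a\mathsf I$, note that $Z\models\Theta^*_X$ iff $Z{\restriction}N=X$. For $\mathsf{Dstr}\,\mathrm{NE}$, discard the empty parts of a splitting.

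For the three $\mathsf{SE}$ rules, suppose $X\models C[\phi]$. Induction on $C$ gives a subteam $Y\models\phi$ such that $X\models C[\psi]$ whenever $Y\models\psi$. This $Y$ satisfies one of the formulas that the rule substitutes for $\phi$. The remaining rules are immediate from Definition 2.1. ∎

## 4. Completeness

We need two lemmas, one for the conclusion of an inference and one for its premises.

**Lemma 4.1.** Let $X,Y$ be teams on $N$, and let $\phi$ be over $N$.

1. $\Theta^*_X\vdash\Theta_X$.
2. $\Theta^*_{X\cup Y}\vdash\Theta^*_X\otimes\Theta^*_Y$.
3. If $Y\not\subseteq X$, then $\Theta_X\wedge\Theta^*_Y\vdash\mathbf 0$.
4. If $X\models\phi$, then $\Theta^*_X\vdash\phi$.

*Proof.* (1) Drop each $\mathrm{NE}$ by $\wedge\mathsf E$.

(2) Duplicate the terms indexed by $X\cap Y$ using $\otimes\mathsf W$, and rearrange. If $X$ or $Y$ is empty, introduce $\bot$ by $\otimes\mathsf I^-$.

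(3) Take $s\in Y\setminus X$. By (2) and $\mathsf{Dstr}^*$ we derive a formula $\chi\otimes\big(\Theta_X\wedge(\pi_s\wedge\mathrm{NE})\big)$. Proposition 3.3 gives $\Theta_X\wedge\pi_s\vdash\bot$, so we obtain $\chi\otimes\mathbf 0$, and then $\mathbf 0$.

(4) We use induction on $\phi$. If $\phi$ is classical, then $\Theta^*_X\vdash\Theta_X\vdash\phi$ by (1), flatness and Proposition 3.3. New atoms, $\wedge$ and $\vee$ are handled by their introduction rules, and $\otimes$ by (2). If $\phi=\mathrm{NE}$, then $X\not\subseteq\emptyset$, so $\Theta^*_X\wedge\bot\vdash\mathbf 0\vdash\mathrm{NE}$ by (3). Also $\Theta^*_X\wedge\mathrm{NE}\vdash\mathrm{NE}$, and $\mathsf{SE}_2$ gives $\Theta^*_X\vdash\mathrm{NE}$. ∎

Given a set $\Sigma$ of formulas and a formula $\theta$, call a formula $\chi$ *live* if $\Sigma,\chi\nvdash\theta$. Proposition 3.2, ex falso$^+$ and the elimination rules, read contrapositively, give the following for every context $C$.

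- **(L1)** If $C[\phi]$ is live and $\phi\vdash\psi$, then $C[\psi]$ is live.
- **(L2)** $C[\mathbf 0]$ is not live.
- **(L3)** If $C[\phi]$ is live, then so is $C[\phi\wedge\bot]$ or $C[\phi\wedge\mathrm{NE}]$.
- **(L4)** If $C[\phi\vee\psi]$ is live, then so is $C[\phi]$ or $C[\psi]$.
- **(L5)** If $a$ is a new atom over $N$ and $C[a]$ is live, then so is $C[\Theta^*_Y]$ for some team $Y\models a$ on $N$.

Say that a team $X$ on $N$ is *minimal for $\phi$ in $C$* if $C[\Theta_X\wedge\phi]$ is live, but $C[\Theta_Y\wedge\phi]$ is not live for any $Y\subsetneq X$.

**Lemma 4.2 (Minimal Team Lemma).** Let $\phi$ be over $N$. If a team $X$ on $N$ is minimal for $\phi$ in some context, then $X\models\phi$.

We first show how the theorem follows.

**Theorem 4.3 (Strong Completeness Theorem).** Let $\Gamma\cup\{\theta\}$ be any set of formulas of $\mathbf{PT}^+$, or of a logic $\mathsf L$. If $\Gamma\models\theta$, then $\Gamma\vdash\theta$.

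*Proof.* Suppose $\Gamma\nvdash\theta$. Since derivations are finite, there is a maximal set $\Delta$ of classical formulas with $\Gamma,\Delta\nvdash\theta$. Let $T$ be the team of all valuations on $\mathbb N$ that satisfy $\Delta$. We show that $T$ satisfies $\Gamma$ but not $\theta$.

Define liveness with $\Sigma=\Gamma\cup\Delta$. Every formula derivable from $\Sigma$ is live. By maximality, every live classical formula belongs to $\Delta$, and therefore
$$\text{every live classical formula is true under all valuations in }T.\tag{$*$}$$
Also, for every $N$, Proposition 3.3 gives $\Delta\vdash\Theta_{T\restriction N}$.

*The premises hold.* Let $\gamma\in\Gamma$ be over $N$, and put $X=T{\restriction}N$. The formula $\Theta_X\wedge\gamma$ is derivable from $\Sigma$, so it is live. If $Y\subsetneq X$, then $\Theta_Y$ is not live by $(*)$, and hence neither is $\Theta_Y\wedge\gamma$. So $X$ is minimal for $\gamma$ in $[\,\cdot\,]$. By Lemma 4.2 and locality, $T\models\gamma$.

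*The conclusion fails.* Now choose $N$ so that $\theta$ is over $N$, and again put $X=T{\restriction}N$. Apply (L3) in turn to each term $\pi_s$ of the live formula $\Theta_X$. This gives a live formula
$$\bigotimes_{s\in X}(\pi_s\wedge\varepsilon_s),\qquad\varepsilon_s\in\{\bot,\mathrm{NE}\}.$$
If some $\varepsilon_s$ were $\bot$, then dropping all the conjuncts $\mathrm{NE}$ would leave a live classical formula that is false under $s$, contrary to $(*)$. Hence $\Theta^*_X$ is live, and in particular $\Theta^*_X\nvdash\theta$. By Lemma 4.1(4) and locality, $T\not\models\theta$. ∎

It remains to prove the lemma.

*Proof of Lemma 4.2.* We use induction on $\phi$, for all contexts and teams at once, and apply (L1) tacitly. Let $X$ be minimal for $\phi$ in $C$.

*Case $\phi$ is a literal or $\bot$.* Let $Y$ be the set of valuations in $X$ that satisfy $\phi$. By Proposition 3.3, $\Theta_X\wedge\phi\vdash\Theta_Y\wedge\phi$. Minimality gives $Y=X$, so $X\models\phi$.

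*Case $\phi=\mathrm{NE}$.* The formula $\Theta_\emptyset\wedge\mathrm{NE}$ is $\mathbf 0$, so $X\neq\emptyset$ by (L2).

*Case $\phi$ is a new atom $a$.* By (L5), $C[\Theta_X\wedge\Theta^*_Y]$ is live for some $Y\models a$. By Lemma 4.1(3) and (L2), $Y\subseteq X$. By Lemma 4.1(1) and $a\mathsf I$, we have $\Theta^*_Y\vdash\Theta_Y\wedge a$, so minimality gives $Y=X$.

*Case $\phi=\psi\wedge\chi$.* For every $Y$, the formulas $\Theta_Y\wedge\phi$ and $(\Theta_Y\wedge\psi)\wedge\chi$ are interderivable. So $X$ is minimal for $\psi$ in $C\big[[\,\cdot\,]\wedge\chi\big]$, and $X\models\psi$ by induction. Symmetrically, $X\models\chi$.

*Case $\phi=\psi\vee\chi$.* By (L4) and symmetry, we may assume that $C[\Theta_X\wedge\psi]$ is live. Since $\psi\vdash\phi$, the team $X$ is also minimal for $\psi$ in $C$. So $X\models\psi$ by induction.

*Case $\phi=\psi\otimes\chi$.* Consider the pairs $Y,Z\subseteq X$ for which
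$$C\big[(\Theta_Y\wedge\psi)\otimes(\Theta_Z\wedge\chi)\big]$$
is live. By $\mathsf{Dstr}^*$, the pair $Y=Z=X$ is one of them. Choose a pair with $|Y|+|Z|$ least. Then $Y$ is minimal for $\psi$ in $C\big[[\,\cdot\,]\otimes(\Theta_Z\wedge\chi)\big]$, so $Y\models\psi$ by induction. Symmetrically, $Z\models\chi$.

The formula $(\Theta_Y\wedge\psi)\otimes(\Theta_Z\wedge\chi)$ derives both $\phi$ and $\Theta_Y\otimes\Theta_Z$, and the latter derives $\Theta_{Y\cup Z}$ by Proposition 3.3. So $C[\Theta_{Y\cup Z}\wedge\phi]$ is live. Minimality gives $Y\cup Z=X$, and hence $X\models\psi\otimes\chi$. ∎

## 5. Concluding remarks

Theorems 3.4 and 4.3 show that $\vdash$, $\vdash_{\mathrm{YV}}$ and $\models$ coincide, for arbitrary sets of premises, in every logic axiomatized in [14].

Two main tools of the original proof are now corollaries. Compactness holds because derivations are finite. As for normal forms, $\Theta^*_X$ defines $X$, so any set $P$ of teams on $N$ is defined by $\bigvee_{X\in P}\Theta^*_X$, the empty disjunction being $\mathbf 0$. This is the expressive completeness of $\mathbf{PT}^+$ observed in [14]. By Theorem 4.3, every formula of $\mathbf{PT}^+$ is therefore provably equivalent to such a disjunction.

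The rules $\mathbf 0\mathsf I$, $\mathsf{Dstr}\,\mathrm{NE}$ and $\mathsf{SE}_1$ are redundant. The systems of [1], for a different language, already do without them. For $\mathbf{CPL}^+$ our proof gives slightly more. It uses $\mathsf{SE}_2$ only in Lemma 4.1(4) and in the last step of Theorem 4.3, both times with the hole in the scope of no connective other than $\otimes$. By rearranging tensors, and since $\bot\otimes\phi$ and $\phi$ are interderivable, one may therefore restrict $\mathsf{SE}_2$ to contexts of the form $\chi\otimes[\,\cdot\,]$. Thus $\mathbf{CPL}^+$ needs no rule that acts at unbounded depth inside a formula.

Our treatment of the conclusion $\theta$ relies on $\mathrm{NE}$. We make no claim about logics without this atom, such as propositional independence logic, or about the modal logics of [1].

## References

[1] M. Aloni, A. Anttila and F. Yang. State-based modal logics for free choice. *Notre Dame Journal of Formal Logic* 65 (2024). arXiv:2305.11777.

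[2] A. Anttila, R. Iemhoff and F. Yang. A deep-inference sequent calculus for basic propositional team logic (without delving too deep). arXiv:2508.07509.

[3] A. Anttila, J. Kontinen and F. Yang. Complexity results in team semantics: nonemptiness is not so complex. arXiv:2510.08122.

[4] F. Barbero, M. Girlando, V. Müller and F. Yang. Labelled sequent calculi for propositional team logics. arXiv:2606.31860.

[5] I. Ciardelli. *Questions in Logic*. PhD thesis, University of Amsterdam, 2016.

[6] F. Engström and O. Lorimer-Olsson. The propositional logic of team properties. arXiv:2303.14022.

[7] M. Häggblom. Capturing dual team properties with inclusion atoms. arXiv:2603.05501.

[8] L. Hella, A. Kuusisto, A. Meier and J. Virtema. Model checking and validity in propositional and modal inclusion logics. *Journal of Logic and Computation* 29 (2019).

[9] W. Hodges. Compositional semantics for a language of imperfect information. *Logic Journal of the IGPL* 5 (1997).

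[10] L. Kalmár. Über die Axiomatisierbarkeit des Aussagenkalküls. *Acta Scientiarum Mathematicarum* 7 (1935).

[11] M. Lück. Axiomatizations of team logics. *Annals of Pure and Applied Logic* 169 (2018). arXiv:1602.05040.

[12] J. Väänänen. *Dependence Logic*. Cambridge University Press, 2007.

[13] F. Yang. Propositional union closed team logics. *Annals of Pure and Applied Logic* 173 (2022). arXiv:2008.10324.

[14] F. Yang and J. Väänänen. Propositional team logics. *Annals of Pure and Applied Logic* 168 (2017). Theorem numbers refer to the preprint, arXiv:1606.03984.
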